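# A short proof of the fundamental theorem of affine geometry for finitely many directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan and Slomka proved that an injection of $\mathbb R^n$ that maps all lines in $n$ independent directions onto lines is a multi-affine polynomial, up to a bijection of each coordinate. With one more direction, the bijections are additive and the degree is at most $\lceil n/2\rceil$. We derive this theorem from a short lemma on division ratios, which rests on the fact that an affine function omitting a value on a line is constant there. We also give short proofs of their five-direction theorem and their two projective theorems.

## 1. Introduction

Throughout, $n\ge 2$, the standard basis of $\mathbb R^n$ is $e_1,\dots,e_n$, and $e=e_1+\dots+e_n$. Given an injection $F:\mathbb R^n\to\mathbb R^m$, call a nonzero vector $v$ *good* if $F$ maps every line $x+\mathbb Rv$ onto a line. No continuity is assumed. A *multi-affine* map is a polynomial map
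$$P(y)=\sum_{S\subseteq\{1,\dots,n\}}u_S\,y^S,\qquad y^S=\prod_{i\in S}y_i,\qquad u_S\in\mathbb R^m .$$

A linear change of coordinates turns any $n$ independent directions into $e_1,\dots,e_n$, and any $n+1$ directions in general position into $e_1,\dots,e_n,e$. We state the main theorem in these coordinates.

**Theorem 1.** *Let $F:\mathbb R^n\to\mathbb R^m$ be injective.*

**(a)** *If $e_1,\dots,e_n$ are good, then*
$$F(x)=P\big(f_1(x_1),\dots,f_n(x_n)\big),$$
*where $P$ is multi-affine and each $f_i$ is a bijection of $\mathbb R$ fixing $0$ and $1$. Moreover $m\ge n$, and $F$ is bijective if $m=n$.*

**(b)** *If $e$ is also good, then $f_1=\dots=f_n$ and this function is additive. The coefficients of $P$ satisfy*
$$\sum_{S\supseteq I,\ |S|=k}u_S=0\qquad\text{whenever } |I|\le k-2,\tag{C}$$
*and $u_S=0$ whenever $|S|\ge (n+2)/2$.*

**(c)** *Conversely, let $f$ be an additive bijection of $\mathbb R$ and let $P$ be a multi-affine map satisfying* (C). *Then $x\mapsto P(f(x_1),\dots,f(x_n))$ maps each line in the directions $e_1,\dots,e_n,e$ onto a line or a point, and always onto a line if $P$ is injective.*

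**Theorem 2.** *Suppose an injection $F:\mathbb R^3\to\mathbb R^3$ has five good vectors, any three of which are independent. Then, in suitable linear coordinates,*
$$F(x)=F(0)+f(x_1)w_1+f(x_2)w_2+f(x_3)w_3,$$
*where $w_1,w_2,w_3$ is a basis and $f$ is an additive bijection with $f(1)=1$.*

**Theorem 3.** *Fix $n+2$ distinct points that span $\mathbb{RP}^n$. If an injection $F:\mathbb{RP}^n\to\mathbb{RP}^n$ maps every line through any of these points onto a line, then $F$ is projective-linear.*

### Previous work

These results are due to Artstein-Avidan and Slomka [1]. Theorem 1 is their Theorems 1.3 and 1.4, with a strengthening and a correction described below. Theorem 2 is their Theorem 1.6, and Theorem 3 contains their Theorems 1.7 and 1.8. The proofs in [1] are the simplest that I know of.

Khare and Tikaradze [4] and Khare and Sah [5] have related results over rings. They assume that the restrictions of the map to the given lines are already affine. Here only the image of each line is known, and the problem is to control its parametrization.

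### What is new

The main contribution is the proof of Theorem 1.

- **The polynomial form.** In [1], maps of the plane are first classified by separating parallel from skew image lines and normalizing a doubly ruled surface. An induction then compares expansions on different coordinate hyperplanes, with a second induction on the coefficients. Lemma 4 replaces all of this. It has no cases and applies directly in every dimension.
- **The extra direction.** In [1], expansions in two bases are compared, and the degree is bounded by inclusion–exclusion. Here additivity follows from Lemma 4 without any expansion, and the degree bound follows by restricting to one line.
- **Five directions.** The four-case analysis in [1] is replaced by one identity for quadratic maps.

For Theorem 3 we keep the outline of [1]. We treat both projective theorems together and replace the functional-equation lemmas by a computation on one line.

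The equality $f_1=\dots=f_n$ is stronger than the conclusion of [1, Theorem 1.4], and it is needed for the converse. The converse printed there allows different $f_i$ and does not assume injectivity. It is false in that form, and (c) is the corrected statement (see Section 6). We also show that the degree bound is attained in every dimension, which [1, Example 2.11] leaves open for odd $n\ge5$.

Only one result beyond basic linear algebra and calculus is used.

**Theorem (Białynicki-Birula and Rosenlicht [3]).** *Every injective polynomial map $\mathbb R^n\to\mathbb R^n$ is surjective.*

As in [1], it gives the final assertion of Theorem 1(a), that $F$ is bijective when $m=n$, after the polynomial form has been proved. Nothing else in this paper depends on it. Section 6 shows that this assertion is in fact equivalent to their theorem.

## 2. Division ratios

Let $F:\mathbb R^n\to\mathbb R^m$ be injective and let $v$ be good. For each $x$, the formula
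$$F(x+tv)=F(x)+r_{v,x}(t)\,\big(F(x+v)-F(x)\big)\tag{1}$$
defines a bijection $r_{v,x}$ of $\mathbb R$ fixing $0$ and $1$.

**Lemma 4.** *If $v$ and $w$ are good and not parallel, then $r_{v,x+sw}=r_{v,x}$ for all $x\in\mathbb R^n$ and $s\in\mathbb R$.*

*Proof.* The sets $L_t=F(x+tv+\mathbb Rw)$, $t\in\mathbb R$, are pairwise disjoint lines. For $i=0,1$ write $L_i=a_i+\mathbb Rb_i$. Disjointness means that $a_1-a_0\notin\operatorname{span}(b_0,b_1)$. Hence there is an affine function $\varphi:\mathbb R^m\to\mathbb R$ equal to $0$ on $L_0$ and to $1$ on $L_1$. Applying $\varphi$ to (1) at the base point $x+sw$ gives
$$\varphi\big(F(x+sw+tv)\big)=r_{v,x+sw}(t).$$
Fix $t\ne0$. The right side is nonzero for every $s$, so $\varphi$ has no zero on the line $L_t$. Therefore $\varphi$ is constant on $L_t$, and the right side does not depend on $s$. ∎

The geometry is that of Thales' theorem: parallel hyperplanes cut all transversals in the same ratio. The observation that a line missing a plane is parallel to it also appears, in coordinates, in the skew case of [1, Theorem 2.7].

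**Lemma 5.** *Suppose $v$ is good and the good vectors not parallel to $v$ span $\mathbb R^n$. Then $r_v:=r_{v,x}$ is independent of $x$ and additive. In particular, it fixes every rational number.*

*Proof.* Independence of $x$ follows from Lemma 4. Write $r=r_v$, and give the line $F(\mathbb Rv)$ the affine coordinate in which $F(tv)$ has coordinate $r(t)$. Fix $s\neq0$. Then (1) at $x=sv$ reads
$$r(s+t)=r(s)+c\,r(t),\qquad c=r(s+1)-r(s).$$
The difference $r(s+t)-r(t)=r(s)+(c-1)r(t)$ never vanishes, although $r(t)$ takes every real value. Hence $c=1$. ∎

The functional equation in this proof also occurs in [1, Lemma 2.10].

## 3. Proof of Theorem 1

Say that $P$ is *affine along* $w$ if $t\mapsto P(y+tw)$ is affine for every $y$.

**Part (a).** Put
$$f_i=r_{e_i,0},\qquad A(x)=(f_1(x_1),\dots,f_n(x_n)),\qquad P=F\circ A^{-1}.$$
By Lemma 4, $r_{e_i,x}=f_i$ whenever $x_i=0$. So (1) says that $P$ is affine along each $e_i$. Interpolating in one variable after another gives
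$$P(y)=\sum_{\delta\in\{0,1\}^n}P(\delta)\prod_{i:\,\delta_i=1}y_i\prod_{i:\,\delta_i=0}(1-y_i).$$
Thus $P$ is multi-affine.

Let $\rho\le m$ be the largest rank of the Jacobian of $P$. Near a point where this rank is attained, the fibres of $P$ have dimension $n-\rho$, by the constant rank theorem. Since $P$ is injective, $n=\rho\le m$. If $m=n$, then $P$ is surjective by [3], and so is $F$.

**Part (b).** Any good vector is parallel to at most one of $e_1,\dots,e_n,e$, and any $n$ of these span $\mathbb R^n$. So Lemma 5 applies to every good vector. In particular $A$ is additive, hence $\mathbb Q$-linear. For a good vector $w$ and rational $t$, formula (1) with $y=A(x)$ becomes
$$P\big(y+tA(w)\big)=P(y)+t\,\big(P(y+A(w))-P(y)\big).$$
Both sides are polynomials in $t$, so they agree for all real $t$. Thus
$$P\text{ is affine along }A(w)\text{ for every good }w.\tag{2}$$

Since $A(e)=e$, the map $P$ is affine along $e$. Together with (1), this gives, for all real $t$,
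$$P(A(te))=F(te)=P(0)+r_e(t)\big(P(e)-P(0)\big)=P\big(r_e(t)\,e\big).$$
By injectivity $A(te)=r_e(t)e$. That is, $f_1=\dots=f_n=r_e$.

The sum in (C) is the coefficient of $y^It^{k-|I|}$ in
$$P(y+te)=\sum_Su_S\prod_{i\in S}(y_i+t).$$
So a multi-affine map satisfies (C) if and only if it is affine along $e$. In particular $P$ satisfies (C). Since (C) treats each degree separately, each homogeneous part $P_k$ of $P$ is also affine along $e$.

Now let $|S|=k\ge(n+2)/2$, and consider the affine function
$$h(t)=P_k\Big(te-\sum_{i\notin S}e_i\Big).$$
The coordinates of the argument that are indexed by $S$ all equal $t$. Every $k$-element set meets $S$ in at least $2k-n\ge2$ elements, so $t^2$ divides $h$. Hence $h=0$, and $u_S=h(1)=0$.

**Part (c).** Let $A(x)=(f(x_1),\dots,f(x_n))$ and $w\in\{e_1,\dots,e_n,e\}$. Then
$$P(A(x+tw))=P\big(A(x)+f(t)w\big).$$
The map $P$ is affine along $w$; for $w=e$ this is the equivalence just proved. As $f$ is onto, the image of $x+\mathbb Rw$ is a line or a point. It cannot be a point if $P$ is injective. ∎

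## 4. Proof of Theorem 2

Take the five directions to be $e_1,e_2,e_3,e,w$, and write $F=P\circ A$ as in Theorem 1(b), with $f=f_1=f_2=f_3$. The independence hypothesis says that the coordinates of $w$ are nonzero and distinct. Since $f$ is injective and fixes $0$, the same holds for $A(w)=(a,b,c)$.

By the degree bound, $P(y)=P(0)+Ly+Q(y)$, where $L$ is linear and
$$Q(y)=u_{23}\,y_2y_3+u_{13}\,y_1y_3+u_{12}\,y_1y_2.$$
By (2), $Q$ vanishes at $e$ and at $A(w)$:
$$u_{23}+u_{13}+u_{12}=0,\qquad bc\,u_{23}+ac\,u_{13}+ab\,u_{12}=0.$$
These two equations are independent. Solving them gives $Q(y)=q(y)u$ for some $u\in\mathbb R^3$, where
$$q(y)=a(b-c)\,y_2y_3+b(c-a)\,y_1y_3+c(a-b)\,y_1y_2 .$$
The Hessian matrix $H$ of $q$ has determinant $2abc(b-c)(c-a)(a-b)\neq0$. For all $y$ and $h$,
$$P(y+h)-P(y-h)=2\big(Lh+\langle Hy,h\rangle\,u\big).\tag{3}$$

Since $P$ is injective, the left side is nonzero whenever $h\ne0$. Taking $y=0$ shows that $L$ is invertible. If $u\ne0$, take $h=L^{-1}u$ and choose $y$ with $\langle Hy,h\rangle=-1$. Then the right side of (3) vanishes, a contradiction. So $u=0$, and $F(x)=F(0)+\sum_i f(x_i)\,Le_i$. ∎

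The midpoint identity (3) is familiar from the short proof of Wang's theorem on quadratic maps with nonvanishing Jacobian; see [2].

## 5. Proof of Theorem 3

Call the given points *centres*, and write $\langle\cdots\rangle$ for projective span. For any point $x$ and any centres $c_1,\dots,c_k$,
$$F\big(\langle x,c_1,\dots,c_k\rangle\big)=\langle F(x),F(c_1),\dots,F(c_k)\rangle.\tag{4}$$
This follows by induction on $k$, as in [1, Proposition 3.4]. Indeed, the span of a subspace $X$ and a centre $c\notin X$ is the union of the lines joining $c$ to points of $X$. These lines are mapped onto the lines joining $F(c)$ to points of $F(X)$.

**Coordinates.** Choose independent centres $p_0,\dots,p_n$, and let $p$ be the remaining centre. By (4) and injectivity, $F(p_0),\dots,F(p_n)$ are independent. Choose homogeneous coordinates in the source and target so that $p_i$ and $F(p_i)$ are the $i$-th coordinate points.

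Scale the source coordinates so that every coordinate of $p$ is $0$ or $1$. At least two equal $1$, and we number these $x_0$ and $x_1$. By (4), $F$ maps each coordinate hyperplane onto itself. By injectivity, $F$ therefore maps the chart $\mathbb R^n=\{x_0=1\}$ into itself, and $F(e)$ has no zero coordinate. Scale the target coordinates so that $F(e)=e$.

Apply (4) to a point $x$ of the chart and the centres $p_j$ with $j\ne0,i$. It shows that the $i$-th coordinate of $F(x)$ depends only on $x_i$. The origin is a centre, and $F$ fixes $0$ and $e$, so $F$ preserves the line $\mathbb Re$. Hence
$$F(x)=(f(x_1),\dots,f(x_n))$$
for a single injection $f$ fixing $0$ and $1$.

**The function $f$ is the identity.** The line through the origin and $(1,b,0,\dots,0)$ is mapped onto the line through the origin and $(1,f(b),0,\dots,0)$. So $f(ab)=f(a)f(b)$ for all $a,b$. In particular $f(-1)^2=1$, and $f(-1)=-1$ by injectivity.

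In the chart, write $p=(1,\varepsilon,z)$ with $\varepsilon\in\{0,1\}$ and $z\in\{0,1\}^{n-2}$, and put $c=1+\varepsilon$. The map $F$ fixes both the centre $p$ and the point $(0,-1,z)$. It therefore preserves the line $\{(t,ct-1,z)\}$ through them, so $f(ct-1)=cf(t)-1$. Substituting $t=s/c$ gives
$$f(s-1)=c\,f(1/c)\,f(s)-1.$$
Taking $s=1$ shows that $cf(1/c)=1$. Consequently, for $b\neq0$,
$$f(a-b)=f(b)\,f(a/b-1)=f(a)-f(b).$$
Thus $f$ is additive and fixes $\mathbb Q$. It maps squares to squares, so it preserves order and is the identity.

Finally, each projective line through the origin is mapped onto itself, with all its points in the chart fixed. Its point at infinity is therefore fixed too. So $F$ is the identity in the chosen coordinates. ∎

## 6. Complements

These remarks are not used in the proofs above.

**The degree bound is sharp for every $n$.** Let
$$g(x)=\prod_{j=1}^{\lfloor n/2\rfloor}(x_{2j-1}-x_{2j})\cdot\begin{cases}1,&n\text{ even},\\ x_n,&n\text{ odd},\end{cases}\qquad P(x)=x+g(x)(e_1+e_2).$$
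Then $P$ is multi-affine, is affine along $e$, and has degree $\lceil n/2\rceil$, the largest that Theorem 1(b) allows. Since $g$ is constant along $e_1+e_2$, the map $P$ is a bijection, with inverse $x\mapsto x-g(x)(e_1+e_2)$. Hence $e_1,\dots,e_n,e$ are all good. For $n=3$ this is [1, Example 2.1].

**The converse needs a single function $f$.** Let $\sigma$ be an additive bijection of $\mathbb R$ that fixes $1$ and is not the identity. Such a map is obtained by swapping two irrational elements of a Hamel basis containing $1$. The map $(x_1,x_2)\mapsto(x_1,\sigma(x_2))$ has the form allowed in [1, Theorem 1.4]. It sends the diagonal onto the graph of $\sigma$, which is not a line. Constant maps show that, without injectivity, the image of a line can be a point.

**The bijectivity assertion is equivalent to the theorem quoted from [3].** We use the standard device of adding variables; compare [2]. Define the *excess* of a monomial to be its degree minus the number of distinct variables in it. Let $G:\mathbb R^n\to\mathbb R^n$ be a polynomial map that is not multi-affine. Choose a monomial of $G$ with largest excess, write it as $x_iM$ with $x_i$ dividing $M$, and let $u\in\mathbb R^n$ be its coefficient. With two new variables, set
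$$G'(x,s,t)=\big(G(x)-(s+x_i)(t+M)\,u,\ \ s+x_i,\ \ t+M\big).$$
This is $G\times\mathrm{id}_{\mathbb R^2}$ composed on both sides with bijections. So $G'$ is injective, or surjective, exactly when $G$ is. The monomial $x_iM$ has disappeared, and every new monomial has smaller excess. After finitely many steps we reach a multi-affine map. The final assertion of Theorem 1(a), applied to that map, shows that $G$ is surjective if it is injective.
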